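\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A QPTAS for scheduling jobs with precedence constraints\\ by repeated halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider makespan minimization for $n$ unit size jobs with precedence
constraints on a constant number $m$ of identical machines. Following work of
Levey and Rothvoss, Garg, and Li, Das and Wiese gave a simplified
$(1+\eps)$-approximation with running time $n^{O_{m,\eps}((\log n)^{m/\eps})}$.
These schemes decompose the time horizon hierarchically, classify the jobs by
levels, and repair a partial schedule. Two recent preprints, by OpenAI and by
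Jansen, solve the problem exactly in polynomial time, by means of an intricate
structure theorem.

We give a short, self-contained proof of the theorem of Das and Wiese, with the
better running time $n^{O(m^4\eps^{-2}\log^3 n)}$. Our algorithm guesses the
time slots of a few jobs, computes a bipartite matching, and uses it to cut the
job set in half. It then solves the two halves as independent instances of the
original problem. The analysis consists of one potential argument and one
counting argument.
\end{abstract}

\section{Introduction}

In the problem $Pm|prec,p_j=1|C_{\max}$ we are given a set $J$ of $n$ jobs of
unit size and a partial order $\prec$ on $J$. The jobs must be processed on $m$
identical machines, and if $i\prec j$ then $j$ has to wait for the completion
of $i$. The goal is to finish as early as possible. Graham's List
Scheduling~\cite{graham} achieves an approximation ratio of $2-\frac1m$. When
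$m$ is part of the input, no constant ratio below $2$ is possible under a
variant of the Unique Games Conjecture~\cite{svensson}. For $m=2$ an optimal
schedule can be found in polynomial time~\cite{cg}, and the case $m=3$ is on
the list of open problems of Garey and Johnson~\cite{gj}.

The first $(1+\eps)$-approximation for constant $m$ with a nearly
quasi-polynomial running time is due to Levey and Rothvoss~\cite{lr}, and
Garg~\cite{garg} turned it into a quasi-polynomial time approximation scheme
(QPTAS). Both round a solution of an LP-hierarchy. Li~\cite{li} replaced the
hierarchy by guesses about an optimal schedule and reached the running time
$n^{O(m^4\eps^{-3}\log^3\log n)}$. Das and Wiese~\cite{dw} then gave a simpler
combinatorial QPTAS with running time $n^{O_{m,\eps}((\log n)^{m/\eps})}$. The
four proofs have a common outline. They fix a laminar family of time intervals,
assign the jobs to its levels, and arrange that the \emph{top jobs} form no
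long chains. The \emph{bottom jobs} are scheduled recursively. Much of the work
then goes into showing that the top jobs can be merged with this schedule while
only few jobs are discarded.

A different line of work aims at exact algorithms. It cuts a normalized optimal
schedule at carefully chosen time slots, as done by Dolev and
Warmuth~\cite{dolev} and by Nederlof, Swennenhuis, and
W\k{e}grzycki~\cite{nsw}. In 2026, a preprint by OpenAI~\cite{openai} gave a
polynomial time algorithm of this kind for $m=3$, and a preprint by
Jansen~\cite{jansen} extended it to every constant $m$. These results are
stronger than a QPTAS. Their proofs show that all job sets in a recursive
decomposition are described by Boolean formulas of bounded size. For this they
maintain priority lists and boundary invariants through repeated reversals of
the time axis.

\subsection{Our Contribution}

We give a $(1+\eps)$-approximation with running time
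$n^{O(m^4\eps^{-2}\log^3 n)}$, which implies the theorem of Das and Wiese for
all $m$ and $\eps$. It is slower than the algorithms in~\cite{li,jansen}; its
merit is the short proof. We need no laminar family, no top or bottom jobs, no
bound on chain lengths, and no discarded jobs. The only subroutine is bipartite
matching.

We show that any job set $X$ can be cut into two halves $L$ and $R$ such that
no job of $R$ precedes a job of $L$, and $\OPT(L)+\OPT(R)$ exceeds $\OPT(X)$ by
only $O(m|X|/q)$. Such a cut can be found by guessing the time slots of $q^2$
jobs. The guesses give each job a time window, and we match the jobs to slots
in their windows. The result may be far from a feasible schedule, but we use it
only to decide which jobs form the first half. We recurse on $L$ and $R$ and
concatenate the two schedules. There are about $\log n$ levels of recursion, so
$q=\Theta(m^2\eps^{-1}\log n)$ suffices.

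Several ingredients come from earlier work. Fixing a few jobs in order to
narrow the windows of many others is the idea behind the conditioning
in~\cite{lr} and the guessing in~\cite{li,dw}. We bound the number of guesses
with a potential function, in the spirit of the weak regularity
lemma~\cite{fk}. Matching jobs to windows appears in~\cite{lr}. The closest
algorithm is that of Li~\cite{li}, who also splits into two halves and also
removes inversions by swaps. However, his subproblems inherit the windows of
the top jobs, and their solutions must later be converted into a true schedule.
Finally, the fact that a slot with an idle machine contains a predecessor of
every later job goes back to Graham~\cite{graham}, and variants of it underlie
the exact algorithms above. The step that we believe to be new is
Lemma~\ref{lem:late}, which bounds the \emph{optimal} makespan of each half. It
allows us to forget all guesses and windows before we recurse.

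\section{Algorithm}

Let $0<\eps\le1$ and $n\ge2$. The order $\prec$ is transitive, and we call $i$
a \emph{predecessor} of $j$, and $j$ a \emph{successor} of $i$, whenever
$i\prec j$. We number the jobs $1,\dots,n$ such that $i\prec j$ implies $i<j$.
Rounding all start times down keeps a schedule feasible, so we work with time
slots $1,2,\dots$ of unit length. We write $[T]:=\{1,\dots,T\}$.

An \emph{assignment} of a set $X\subseteq J$ is a map $\tau$ from $X$ to the
slots that sends at most $m$ jobs to each slot. It is a \emph{schedule} if
$\tau(i)<\tau(j)$ for all $i,j\in X$ with $i\prec j$. Its makespan is the last
slot that it uses, and $\OPT(X)$ is the minimum makespan of a schedule of $X$.
Note that $|X|/m\le\OPT(X)\le|X|$, and that $\OPT(Y)\le\OPT(X)$ for
$Y\subseteq X$. We fix the parameters
\[
  H:=\lceil\log_2 n\rceil\qquad\text{and}\qquad q:=\lceil 8m^2H/\eps\rceil .
\]

The input of a recursive call is just a set $X\subseteq J$, and we start with
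$X=J$. If $|X|\le q$, we return an optimal schedule of $X$, found by
enumeration. Otherwise, we try every \emph{guess}, which consists of a number
$T\in[|X|]$, a set $F\subseteq X$ of at most $q^2$ jobs, and a slot
$g(f)\in[T]$ for each $f\in F$. A guess gives each job $j\in X$ the
\emph{window} $[r_j,d_j]$, where
\[
  r_j:=\max\bigl(\{1\}\cup\{g(f):f\in F,\ f\prec j\}\bigr),\qquad
  d_j:=\min\bigl(\{T\}\cup\{g(f):f\in F,\ j\prec f\}\bigr).
\]
For each guess we perform three steps.
\begin{enumerate}
\item \emph{Match.} Compute an assignment $\tau$ of $X$ that respects the
  windows, i.e., $r_j\le\tau(j)\le d_j$ for all $j\in X$. This is a bipartite
  matching problem between the jobs and $m$ copies of each slot. If there is no
  such assignment, skip the guess.
\item \emph{Swap.} While there are jobs $i\prec j$ in $X$ with
  $\tau(i)>\tau(j)$, exchange their slots.
\item \emph{Split.} Sort the jobs of $X$ by $\tau$, breaking ties in favor of
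  smaller job numbers. Let $L$ consist of the first $\lceil|X|/2\rceil$ jobs
  and let $R:=X\setminus L$. Recurse on $L$ and on $R$, and append the schedule
  of $R$ to the schedule of $L$.
\end{enumerate}
We return the shortest of the schedules obtained in this way.

\section{Analysis}

We first verify that the algorithm is well defined and fast enough.

\begin{lemma}\label{lem:time}
The assignment $\tau$ still respects the windows after Step~2. The algorithm
returns a schedule of $J$ in time $n^{O(m^4\eps^{-2}\log^3 n)}$.
\end{lemma}

\begin{proof}
If $i\prec j$, then $r_i\le r_j$ and $d_i\le d_j$ by transitivity. Hence, just
before a swap we have $r_i\le r_j\le\tau(j)<\tau(i)\le d_i\le d_j$, so both
slots lie in both windows. Each swap increases the integer
$\sum_{j\in X}j\cdot\tau(j)\le n^3$, so there are at most $n^3$ swaps.
Afterwards, $i\prec j$ implies $\tau(i)\le\tau(j)$ and $i<j$. Thus no job of
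$R$ precedes a job of $L$, and Step~3 yields a schedule of $X$. At least one
guess is not skipped, namely $T=|X|$ and $F=\emptyset$.

A call tries at most $n(n^2+1)^{q^2}$ guesses, and each costs polynomial time
and at most two recursive calls. A call with $|X|\le q$ takes time $n^{O(q)}$.
The recursion depth is at most $H$, so the total time is $n^{O(q^2H)}$.
\end{proof}

It remains to bound the makespan. For the next two lemmas, fix a call with
$|X|>q$ and an optimal schedule $\sigma$ of $X$, and let
\[
  T:=\OPT(X)\qquad\text{and}\qquad \Delta:=\lceil|X|/q\rceil\le 2|X|/q .
\]
Predecessors and successors are taken within $X$.

\subsection{Guessed jobs}

We say that an assignment $\tau\colon X\to[T]$ is \emph{good} if every job
$a\in X$ has
\begin{itemize}
\item at most $\Delta$ successors $j$ with $\tau(j)\le\sigma(a)-\Delta$, and
\item at most $\Delta$ predecessors $j$ with $\tau(j)\ge\sigma(a)+\Delta$.
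\end{itemize}
A few correct guesses force this property.

\begin{lemma}\label{lem:guess}
There is a guess with $T=\OPT(X)$ such that $\sigma$ respects its windows, and
every assignment that respects its windows is good.
\end{lemma}

\begin{proof}
We start with $F=\emptyset$ and add jobs $f$ one at a time, always with
$g(f):=\sigma(f)$. Since $\sigma$ is a schedule, $r_j\le\sigma(j)\le d_j$ holds
throughout for all $j$. Hence the potential $\Phi:=\sum_{j\in X}(d_j-r_j)$ is
nonnegative, and initially it is at most $|X|\cdot T\le|X|^2$.

Suppose that some job $a$ has more than $\Delta$ successors $j$ with
$r_j\le\sigma(a)-\Delta$, or more than $\Delta$ predecessors $j$ with
$d_j\ge\sigma(a)+\Delta$. Then we add $a$ to $F$. This shortens the window of
each of these jobs $j$ by at least $\Delta$ and enlarges no window, so $\Phi$
drops by at least $\Delta^2$. Therefore, after at most
$|X|^2/\Delta^2\le q^2$ additions there is no such job $a$. At this point,
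every assignment with $r_j\le\tau(j)\le d_j$ for all $j$ is good.
\end{proof}

\subsection{Few late jobs}

Next, we show that the jobs that a good assignment puts into the first $t$
slots can really be scheduled in little more than $t$ slots. The schedule in
the proof is used only in the analysis.

\begin{lemma}\label{lem:late}
Let $\tau$ be a good assignment and let $t\in[T]$. Then
\begin{align*}
  \OPT(\{j\in X:\tau(j)\le t\})&\le t+(2m-1)\Delta,\\
  \OPT(\{j\in X:\tau(j)\ge t\})&\le (T+1-t)+(2m-1)\Delta.
\end{align*}
\end{lemma}

\begin{proof}
Let $S:=\{j\in X:\tau(j)\le t\}$. Restrict $\sigma$ to $S$, and move single
jobs to earlier slots as long as this is possible without losing feasibility.
We obtain a schedule $\pi$ of $S$ with $\pi(j)\le\sigma(j)$ for all $j\in S$.
Call a job \emph{late} if $\pi(j)>t$. We show that at most $(2m-1)\Delta$ jobs
are late. The first inequality then follows by deleting the empty slots of
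$\pi$.

If $\pi$ has $m$ jobs in each of the slots $1,\dots,t$, then no job is late
because $|S|\le mt$. Otherwise, let $s$ be the last slot in $[t]$ in which
$\pi$ has fewer than $m$ jobs, and define
\[
  A:=\{j\in S:\pi(j)=s\},\qquad B:=\{j\in S:\pi(j)>s\}.
\]
Every job $j\in B$ has a predecessor in $A$. Indeed, by transitivity it
suffices to check this when $j$ has no predecessor in $B$. If such a job had no
predecessor in $A$ either, we could have moved it to slot $s$.

Now we count the jobs of $B$ according to their slots under $\tau$. Each
$a\in A$ satisfies $\sigma(a)\ge\pi(a)=s$, and hence has at most $\Delta$
successors $j$ with $\tau(j)\le s-\Delta$. As $|A|\le m-1$, at most
$(m-1)\Delta$ jobs $j\in B$ have $\tau(j)\le s-\Delta$. All other jobs $j\in B$
have $s-\Delta<\tau(j)\le t$, so there are at most $m(t-s+\Delta)$ of them.
Thus
\[
  |B|\le m(t-s)+(2m-1)\Delta .
\]
By the choice of $s$, exactly $m(t-s)$ jobs of $B$ lie in the slots
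$s+1,\dots,t$ of $\pi$. This leaves at most $(2m-1)\Delta$ late jobs.

For the second inequality, reverse $\prec$ and replace $\sigma$, $\tau$, and
$t$ by $T+1-\sigma$, $T+1-\tau$, and $T+1-t$. This exchanges the two conditions
on a good assignment and changes no optimal makespan, so the first inequality
applies.
\end{proof}

Finally, we add up the losses over the levels of the recursion.

\begin{lemma}\label{lem:makespan}
The schedule returned for $J$ has makespan at most $(1+\eps)\OPT(J)$.
\end{lemma}

\begin{proof}
We prove by induction on $h\ge0$ that a call with $|X|\le2^h$ returns a
schedule of makespan at most $\OPT(X)+8mh|X|/q$. This is clear if $|X|\le q$,
which covers the case $h=0$.

Otherwise, consider the guess from Lemma~\ref{lem:guess}. It is not skipped,
and the assignment $\tau$ used in Step~3 respects its windows and hence is
good. Let $t$ be the largest value of $\tau$ on $L$. Then $\tau\le t$ on $L$
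and $\tau\ge t$ on $R$, so Lemma~\ref{lem:late} gives
\[
  \OPT(L)+\OPT(R)\le T+1+(4m-2)\Delta\le T+4m\Delta\le\OPT(X)+8m|X|/q .
\]
Since $|L|,|R|\le2^{h-1}$, the two recursive calls together exceed
$\OPT(L)+\OPT(R)$ by at most $8m(h-1)(|L|+|R|)/q=8m(h-1)|X|/q$. This completes
the induction.

For $X=J$ and $h=H$, the additive error is at most
$8mHn/q\le\eps n/m\le\eps\,\OPT(J)$.
\end{proof}

Lemmas~\ref{lem:time} and~\ref{lem:makespan} prove the first statement of our
main theorem. The second statement is the theorem of Das and Wiese~\cite{dw}.

\begin{theorem}
For every $m\ge1$ and $0<\eps\le1$, there is a deterministic
$(1+\eps)$-approximation algorithm for $Pm|prec,p_j=1|C_{\max}$ with running
time $n^{O(m^4\eps^{-2}\log^3 n)}$. Consequently, for every $m\ge1$ and
$\eps>0$ there is one with running time $n^{O_{m,\eps}((\log n)^{m/\eps})}$.
\end{theorem}

\begin{proof}
Only the comparison of the two bounds remains. If $\eps<1-\frac1m$, then
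$m\ge2$ and $m/\eps>m^2/(m-1)\ge4$, so the first bound implies the second. If
$\eps\ge1-\frac1m$, then List Scheduling~\cite{graham} already achieves the
ratio $2-\frac1m\le1+\eps$ in polynomial time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cg}
E.~G. Coffman, Jr. and R.~L. Graham.
Optimal scheduling for two-processor systems.
\emph{Acta Informatica}, 1:200--213, 1972.

\bibitem{dw}
S.~Das and A.~Wiese.
A simpler QPTAS for scheduling jobs with precedence constraints.
In \emph{ESA 2022}, LIPIcs 244, pages 40:1--40:11. arXiv:2501.09091.

\bibitem{dolev}
D.~Dolev and M.~K. Warmuth.
Scheduling precedence graphs of bounded height.
\emph{Journal of Algorithms}, 5:48--59, 1984.

\bibitem{fk}
A.~Frieze and R.~Kannan.
Quick approximation to matrices and applications.
\emph{Combinatorica}, 19:175--220, 1999.

\bibitem{gj}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
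W.~H. Freeman, 1979.

\bibitem{garg}
S.~Garg.
Quasi-PTAS for scheduling with precedences using LP hierarchies.
In \emph{ICALP 2018}. arXiv:1708.04369.

\bibitem{graham}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal}, 45:1563--1581, 1966.

\bibitem{jansen}
K.~Jansen.
Precedence constraint scheduling on a fixed number of machines.
Preprint, November 2026. arXiv:2611.09392.

\bibitem{lr}
E.~Levey and T.~Rothvoss.
A $(1+\eps)$-approximation for makespan scheduling with precedence constraints
using LP hierarchies.
In \emph{STOC 2016}. arXiv:1509.07808.

\bibitem{li}
S.~Li.
Towards PTAS for precedence constrained scheduling via combinatorial
algorithms.
In \emph{SODA 2021}. arXiv:2004.01231.

\bibitem{nsw}
J.~Nederlof, C.~M.~F. Swennenhuis, and K.~W\k{e}grzycki.
A subexponential time algorithm for makespan scheduling of unit jobs with
precedence constraints.
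In \emph{SODA 2025}. arXiv:2312.03495.

\bibitem{openai}
OpenAI.
A polynomial-time algorithm for three-machine unit-job scheduling.
Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{svensson}
O.~Svensson.
Hardness of precedence constrained scheduling on identical machines.
\emph{SIAM Journal on Computing}, 40:1258--1274, 2011.

\end{thebibliography}

\end{document}
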